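\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathbb M}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\lam}{\lambda}


\begin{document}
\title{Short proofs for Poisson thickening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gurel-Gurevich and Peled proved that a Poisson process on the line can be turned into one of higher intensity by adding points that are a function of the process, and that this function cannot commute with shifts. We give short proofs of both statements. Existence follows from a coupling on one interval whose output is equally distributed whether the input had $m$ points or $m+1$. Non-existence follows by comparing entropies at two scales. The arguments also cover the discrete existence theorem and Poisson processes in every dimension.
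\end{abstract}

\maketitle

\section{Introduction and Results}

\subsection{Main Theorems}
Write $\M$ for the set of locally finite subsets of $\R$, with the $\sigma$-algebra generated by the counts $S\mapsto|S\cap B|$, $B$ Borel. Fix $\lam'>\lam>0$ and a Poisson process $X$ of intensity $\lam$. A \emph{thickening} is a measurable map $f:\M\to\M$ for which $X\cup f(X)$ is a Poisson process of intensity $\lam'$. It is \emph{equivariant} if it commutes with every shift. We give new proofs of the following theorems of Gurel-Gurevich and Peled \cite{GP}.

\begin{theorem}\label{no}
For all $\lam'>\lam>0$, no thickening is equivariant.
\end{theorem}

\begin{theorem}\label{yes}
For all $\lam'>\lam>0$, there is a thickening.
\end{theorem}

The second theorem has a counterpart for coin tosses.

\begin{theorem}\label{discrete}
For all $0<p<p'<1$ there is a measurable map $f:\{0,1\}^\Z\to\{0,1\}^\Z$, with $f(x)\ge x$ coordinatewise, which takes an i.i.d.\ Bernoulli$(p)$ sequence to an i.i.d.\ Bernoulli$(p')$ sequence.
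\end{theorem}

The questions behind these results come from Holroyd, Lyons and Soo \cite{HLS}, who ruled out strongly finitary thickenings. Deterministic removal of points was studied by Ball \cite{Ball}, in \cite{HLS}, and in finite volume by Angel, Holroyd and Soo \cite{AHS}.

\subsection{Higher dimensions}
The definitions make sense with $\R^d$ in place of $\R$. We also reprove the result of \cite{GP} on how much symmetry a thickening can have there.

\begin{theorem}\label{gen}
Let $d\ge1$ and $\lam'>\lam>0$.
\begin{enumerate}
\item No thickening on $\R^d$ commutes with $d$ linearly independent shifts.
\item Given a $(d-1)$-dimensional linear subspace of $\R^d$, some thickening commutes with all shifts by vectors in that subspace.
\end{enumerate}
\end{theorem}

\subsection{Comparison with earlier proofs}
The only earlier proofs we know are those of \cite{GP}. There, Theorem~\ref{no} is proved by splitting the output at random, building a test event from local approximations of $f$ and the ergodic theorem, and comparing two exponentially small probabilities. We use instead the entropy inequality that underlies the Kolmogorov--Sinai theorem. Entropy is invoked in \cite{GP} for coin tosses, but a Poisson process has infinite entropy. We therefore follow the growth of entropy under finer and finer discretization, as in R\'enyi's information dimension \cite{Renyi}.

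For existence, Gurel-Gurevich and Peled propose to thicken each part of the process with random bits extracted from later parts. This works if the bits are independent of the thickened version of the part they came from. They show that such bits do not exist when thickening is done by superposing an independent process. Most of their proof goes into overcoming this, through approximate extractors, correctors for them, and the limit of an infinite recursion of corrections.

We keep their idea of passing bits from later parts to earlier ones, but we change the coupling. For the coupling of Lemma~\ref{cell}, exactly independent bits can be read off the numbers of points, so there is nothing to approximate or correct and no limit to take. Tailoring a coupling of Poisson counts so that special cells release randomness is an idea from the work on thinning \cite{Ball,HLS,AHS}, and our inequality \eqref{tail} also appears in \cite[Theorem 1]{AHS}. In those papers the randomness comes from the positions of points. Here it is a single bit of the count.

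No result from these papers is used below.

\section{Non-existence in the equivariant case}\label{sec:no}

We write $H$ for the Shannon entropy of a discrete random variable, with logarithms to base $2$. Besides its elementary properties \cite[Chapter 2]{CT} we use two standard facts. First, a nonnegative integer variable with finite mean has finite entropy. Second, if $H(\xi)<\infty$ and $\xi$ is measurable with respect to the $\sigma$-algebra generated by $\cF_1\subset\cF_2\subset\cdots$, then\footnote{Let $\eta(t)=-t\log t$, so that $H(\xi\mid\cF_n)=\sum_a\E\,\eta(\P(\xi=a\mid\cF_n))$. Each term tends to $0$ by martingale convergence, and by Jensen's inequality it is at most $\eta(\P(\xi=a))$, which is summable.}
\begin{equation}\label{mart}
H(\xi\mid\cF_n)\to0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{no}]
We show more generally that no thickening on $\R^d$ commutes with the shifts in $\Z^d$. Suppose that $f$ does. Let $Y=X\cup f(X)$, and let $A=Y\setminus X$ be the set of added points. The pair $(X,A)$ is $\Z^d$-stationary, and $A$ has on average $\delta:=\lam'-\lam>0$ points in $[0,1)^d$.

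For $z\in\Z^d$ and $n\ge0$, cut $z+[0,1)^d$ into $2^{nd}$ half-open cubes of side $2^{-n}$, and let $S^n_z$ be the vector of the numbers of points of a set $S$ in these cubes. In particular $Y^n_z=X^n_z+A^n_z$.

Let $k\le n$. If $S$ has $s$ points in $[0,1)^d$, then $S^k_0$ leaves at most $2^{(n-k)ds}$ possibilities for $S^n_0$, since each point has $2^{(n-k)d}$ subcubes to choose from. Hence
\begin{equation}\label{upper}
H(X^n_0)\le H(X^0_0)+\lam nd,\qquad H(A^n_0\mid A^k_0)\le\delta(n-k)d .
\end{equation}
As $X^0_0$ and $A^0_0$ are integers with finite mean, all the vectors $X^n_0$ and $A^n_0$ have finite entropy.

The entries of $Y^n_0$ are independent Poisson variables of mean $\mu=\lam'2^{-nd}$. So any value of $Y^n_0$ whose entries sum to $s$ has probability at most $\mu^s$, and therefore
\begin{equation}\label{lower}
H(Y^n_0)\ge-\lam'\log\mu=\lam'nd-\lam'\log\lam' .
\end{equation}

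Let $\cF_n$ be generated by the vectors $X^n_z$, $z\in\{-n,\dots,n\}^d$. These $\sigma$-algebras increase with $n$, and together they generate $\sigma(X)$. We claim that
\begin{equation}\label{KS}
H(Y^n_0)\le H(X^n_0)+H(A^n_0\mid\cF_n).
\end{equation}
Indeed, let $W=\{1,\dots,L\}^d$, and let $\xi$ be the list of all $X^n_z$ with $z\in\{1-n,\dots,L+n\}^d$. The vectors $Y^n_z$, $z\in W$, are i.i.d., and they are determined by $\xi$ and $(A^n_z)_{z\in W}$. Using subadditivity and then stationarity,
\begin{align*}
L^dH(Y^n_0)&\le H(\xi)+\sum_{z\in W}H(A^n_z\mid\xi)\\
&\le(L+2n)^dH(X^n_0)+L^dH(A^n_0\mid\cF_n).
\end{align*}
Dividing by $L^d$ and letting $L\to\infty$ gives \eqref{KS}.

Now bound $H(A^n_0\mid\cF_n)$ by $H(A^k_0\mid\cF_n)+H(A^n_0\mid A^k_0)$, and substitute \eqref{upper} and \eqref{lower} into \eqref{KS}. Since $\lam'=\lam+\delta$, the terms linear in $n$ cancel, leaving
\[
\delta kd\le H(X^0_0)+\lam'\log\lam'+H(A^k_0\mid\cF_n).
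\]
Fix $k$ and let $n\to\infty$. Because $A$ is a function of $X$, the last term tends to $0$ by \eqref{mart}. Thus $\delta kd\le H(X^0_0)+\lam'\log\lam'$ for every $k$, which is absurd.
\end{proof}

\section{Existence without equivariance}\label{sec:yes}

We first thicken a single interval, with the help of outside randomness, in a way that erases the difference between two possible numbers of points.

\begin{lemma}\label{cell}
Let $X$ be a Poisson process of intensity $\lam$ on $[0,1)$, and let $U$ be an independent uniform variable on $[0,1]$. There are an integer $m\ge0$ and a measurable map $\phi$, whose value $\phi(x,u)$ is a finite set containing $x$, such that:
\begin{enumerate}
\item $\phi(X,U)$ is a Poisson process of intensity $\lam'$ on $[0,1)$.
\item The law $\nu_k$ of $\phi(X,U)$ given $|X|=k$ satisfies $\nu_m=\nu_{m+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K=|X|$, and let $N$ be Poisson with mean $\lam'$. As $\lam'>\lam$, we can fix $m$ so large that
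\begin{equation}\label{tail}
\P(K\ge m)\le\E\binom Km=\frac{\lam^m}{m!}\le\frac{e^{-\lam'}(\lam')^{m+1}}{(m+1)!}\le\P(N\ge m+1).
\end{equation}
Define $\rho(m)=m+1$, and $\rho(k)=k$ for $k\ne m$. Then
\[
\P(\rho(K)\ge j)\le\P(N\ge j)\qquad\text{for all }j.
\]
For $j=m+1$ this is \eqref{tail}. For other $j$ the left side equals $\P(K\ge j)$, and $N$ stochastically dominates $K$. So $\rho(K)$ and $N$ have a coupling with $\rho(K)\le N$. Let $q_r$ be the law of $N$ given $\rho(K)=r$ in this coupling.

The map $\phi$ acts on a set of $k$ points as follows: draw a number $N$ from $q_{\rho(k)}$, and add $N-k$ independent uniform points. Note that $N\ge\rho(k)\ge k$. All the random choices are generated from the binary digits of $U$.

Given $K$ and $N$, the set $\phi(X,U)$ is distributed as $N$ independent uniform points. This gives (1), because $N$ is Poisson with mean $\lam'$. It gives (2), because $N$ has the same law $q_{m+1}$ given $K=m$ and given $K=m+1$.
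\end{proof}

\begin{proof}[Proof of Theorem~\ref{yes}]
Take $m$, $\phi$, $\nu_k$ and $\rho$ as above. Number the intervals $[z,z+1)$, $z\in\Z$, by $1,2,\dots$ and call them \emph{cells}. Identify each cell with $[0,1)$, and let $X_i$ be the part of $X$ in cell $i$. Put
\[
K_i=|X_i|,\qquad R_i=\rho(K_i),\qquad R=(R_1,R_2,\dots).
\]
Call cell $j$ \emph{special} if $R_j=m+1$, and in that case call $K_j-m\in\{0,1\}$ its \emph{bit}. Given $R$, the $X_j$ are independent, and the bits of the special cells are i.i.d.\ with mean
\[
\theta=\P(K_1=m+1\mid R_1=m+1)\in(0,1).
\]

Cell $i$ will use the bits found in
\[
I_i=\{2^i,\ 3\cdot2^i,\ 5\cdot2^i,\dots\}.
\]
These sets are disjoint, and all elements of $I_i$ exceed $i$. Almost surely each $I_i$ contains infinitely many special cells. List their bits in order as $b_{i,1},b_{i,2},\dots$, and define
\[
U_i=G\Big(\sum_{\ell\ge1}2^{-\ell}b_{i,\ell}\Big),\qquad Y_i=\phi(X_i,U_i).
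\]
Here $G$ is the distribution function of such a series with i.i.d.\ Bernoulli$(\theta)$ digits. (If there are only finitely many bits, set $U_i=0$.) The series has no atoms, so $G$ is continuous, and $U_i$ is uniform given $R$. Note that $U_i$ is a function of the counts $(K_j)_{j\in I_i}$.

\begin{claim}\label{indep}
Given $R$ and $Y_1,\dots,Y_{i-1}$, the law of $Y_i$ is $\nu_{R_i}$.
\end{claim}

\begin{proof}
Condition on $R$, on $K_i$, and on all $X_j$ with $j\notin I_i\cup\{i\}$. This determines $X_h$ for $h<i$. It also determines every count outside $I_i$, and hence $U_h$ for $h<i$. So it determines $Y_1,\dots,Y_{i-1}$.

Under this conditioning, $X_i$ is distributed as $K_i$ independent uniform points. The cells of $I_i$ have been conditioned only on $R$, so $U_i$ is uniform and independent of $X_i$. Hence $Y_i$ has conditional law $\nu_{K_i}$, which equals $\nu_{R_i}$ by Lemma~\ref{cell}(2). This law depends on $R$ alone, and the claim follows by averaging.
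\end{proof}

By the claim, given $R$ the sets $Y_i$ are independent with laws $\nu_{R_i}$. Since the $R_i$ are i.i.d., the $Y_i$ are i.i.d.\ with law $\E\,\nu_{R_1}=\E\,\nu_{K_1}$. By Lemma~\ref{cell}(1), this is the law of a Poisson process of intensity $\lam'$ on a cell. Let $f(X)$ be the set whose part in cell $i$ is $Y_i$. Then $f$ is measurable, $f(X)\supset X$, and $f(X)$ is a Poisson process of intensity $\lam'$ on $\R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{discrete}]
Identify a sequence with the set of its ones. Choose $n$ with $np^{n-1}\le(p')^n$, take blocks of $n$ consecutive sites as cells, and put $m=n-1$. The counts $K$ and $N$ are now Binomial$(n,p)$ and Binomial$(n,p')$. Again $N$ stochastically dominates $K$, and \eqref{tail} is replaced by
\[
\P(K\ge m)\le np^{n-1}\le(p')^n=\P(N\ge m+1).
\]
Given its size, a Bernoulli subset of a block is uniform. Adding $N-k$ uniformly chosen vacant sites to a uniform $k$-subset yields a uniform $N$-subset. So the proofs of Lemma~\ref{cell} and Theorem~\ref{yes} apply word for word, with uniform $k$-subsets in place of $k$ independent uniform points.
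\end{proof}

\section{Thickenings in higher dimensions}

\begin{proof}[Proof of Theorem~\ref{gen}, part 1]
A linear change of coordinates turns the $d$ shifts into the standard basis and multiplies $\lam$ and $\lam'$ by the same positive constant. The result is then what we proved in Section~\ref{sec:no}.
\end{proof}

For the second part we follow \cite{GP} in working on columns over Voronoi cells. Their argument also needs spare random bits from each column. We avoid this by treating two half-spaces in turn.

\begin{proof}[Proof of Theorem~\ref{gen}, part 2]
For $d=1$ this is Theorem~\ref{yes}. Let $d\ge2$. After a rotation, the subspace is $\R^{d-1}\times\{0\}$, and we write points as $(x,t)$ with $x\in\R^{d-1}$.

Section~\ref{sec:yes} applies unchanged with unit cubes as cells. It gives a thickening $g$ of the column $(0,1)^{d-1}\times(0,\infty)$ that adds finitely many points to each cube. For a nonempty bounded open convex set $C\subset\R^{d-1}$, let $T_C:C\to(0,1)^{d-1}$ be the Rosenblatt map \cite{Ros}. The $j$th coordinate of $T_C(x)$ is the fraction, by volume, of the section $\{y\in C: y_i=x_i\text{ for }i<j\}$ on which $y_j\le x_j$. This map is a bijection taking uniform measure to uniform measure, it depends measurably on $C$, and $T_{C+v}(x+v)=T_C(x)$. Conjugating $g$ by the volume-preserving map
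\[
(x,t)\mapsto\big(T_C(x),\operatorname{vol}(C)\,t\big)
\]
gives thickenings $g_C$ of the columns $C\times(0,\infty)$. Shifting $C$ and the input horizontally shifts the output in the same way.

Let $X^+$ and $X^-$ be the parts of $X$ in $\{t>0\}$ and $\{t<0\}$. Project the points of $X^-$ with $-1<t<0$ to $\R^{d-1}$, and form their Voronoi cells. For the interior $C$ of each bounded cell, add points to $X^+$ in $C\times(0,\infty)$ according to $g_C$. Call the resulting locally finite set $Y^+$. The projected points form a Poisson process, so almost surely all the cells are bounded and their interiors cover $\R^{d-1}$ up to a null set. Since $X^+$ is independent of $X^-$, the conditional law of $Y^+$ given $X^-$ is that of a Poisson process of intensity $\lam'$ on $\{t>0\}$. In particular, $Y^+$ is independent of $X^-$.

Now exchange the half-spaces. Use the points of $Y^+$ with $0<t<1$ to form Voronoi cells, and thicken $X^-$ to $Y^-$ in the columns below them. By the same reasoning, $Y^-$ is Poisson of intensity $\lam'$ on $\{t<0\}$ and independent of $Y^+$. So $f(X)=Y^+\cup Y^-$ is a thickening. Both steps commute with horizontal shifts, and hence so does $f$.
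\end{proof}

\end{document}
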